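\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\LQ}{\mathcal{L}_{Q}}
\newcommand{\LE}{\mathcal{L}_{\mathcal{E}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\dgM}{\mathrm{dgMap}^0_I}
\newcommand{\delbar}{\bar{\partial}}

\title[A short proof of BV-BFV holography]{A short proof of the Chern--Simons to Wess--Zumino--Witten correspondence in the BV-BFV setting}
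\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mnev, Schiavina and Wernli that AKSZ integration turns the BV-BFV difference of Chern--Simons theory into the gauged Wess--Zumino(--Witten) functional. The transgressed density is linear in the connection, and on pure gauge fields it is minus the Cartan $3$-form. These two facts give the two terms of the gauged Wess--Zumino functional, and a change of polarisation adds an endpoint term. We also obtain their solutions of the descent equations by contracting a single identity, and we treat BF theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The BV-BFV formalism of \cite{CMR} relates the cohomological description of a gauge theory in the bulk to data on its boundary. Mnev, Schiavina and Wernli \cite{MSW} extracted from it a local functional $\Delta^\bullet$, the \emph{BV-BFV difference}, which solves the descent equations. Their main theorem \cite[Section 2.3]{MSW} concerns Chern--Simons theory. It says that the boundary component of $\Delta^\bullet$, suitably polarised and transgressed along an interval, becomes the gauged Wess--Zumino (gWZ) or gauged Wess--Zumino--Witten (gWZW) functional once the evolution equation is imposed. This derives the classical part of the correspondence of \cite{W89,EMSS} from infinitesimal data. Our aim is to simplify the proof.

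The argument in \cite{MSW} starts from the answer. It computes the polarised differences, varies the Wess--Zumino term along a family of extensions to the bulk, differentiates the gWZ and gWZW functionals along a path of gauge transformations, and compares. Cattaneo, Mnev and Wernli later obtained a gWZW functional as the Hamilton--Jacobi action of a cylinder \cite[Section 7.2]{CMWa}, and as an effective action computed by Feynman diagrams \cite{CMWb}. The descent cocycles were revisited by Schiavina and Schnitzer \cite[Theorem 5.1.2]{SS}.

The tools we use are standard. Integrating an anomaly along a path of gauge transformations goes back to Wess and Zumino \cite{WZ}; see \cite{ANXZ} for the associated group cocycles. The path-ordered exponential is used here as in \cite{MSW}, and polarisations enter through endpoint terms also in \cite{CMWa}. Contraction with the Euler vector field is a familiar source of primitives in graded geometry \cite{Roy}. What we contribute is the short route through these tools described next.

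\subsection*{Summary of Results}
A degree-zero AKSZ field on a surface $\Sigma$ is a connection $\bA=A+\gamma\,dt$ on $I\times\Sigma$. The density to be integrated can be written in two ways (Lemma \ref{lem:density}):
\[
-\tfrac1{12}\langle\bA,[\bA,\bA]\rangle+\tfrac12\,dt\,\langle\gamma,F_A\rangle
=\tfrac12\,dt\,\langle\gamma,dA\rangle .
\]
The right-hand side is linear in $A$. We may therefore evaluate it separately on the two summands of a solution $A=g^{-1}dg+\Ad_{g^{-1}}A_0$ of the evolution equation. On the first summand, which is flat, the left-hand side is already minus the Wess--Zumino density. On the second, one integration by parts gives a total $t$-derivative.

This proves the gWZ formula (Theorem \ref{thm:main}) without differentiating the gWZ functional or varying the Wess--Zumino term. The gWZW case needs no second integration: a polarising functional $h(A)$ just adds $h(A_1)-h(A_0)$.

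The descent theorem of \cite[Section 1.2]{MSW} is proved in Theorem \ref{thm:descent}, by contracting one identity with two vector fields. BF theory is treated in Theorem \ref{thm:BF}.

We take definitions from \cite{MSW}, but none of its results. Beyond Cartan calculus and elementary differential topology, the only input is the vanishing of $\pi_2$ of a Lie group, which is needed for surjectivity. As in the theorems we reprove, everything is classical and the transgression is in codimension $1$.

\section{Framework}

\subsection{BV-BFV formalism}
Let $\cF$ be the space of sections of a graded vector bundle over a manifold $M$. Local forms on $\cF\times M$ carry a vertical differential $\delta$, a horizontal differential $d$ and a ghost number $\gh$. Koszul signs are computed from the sum of the ghost number and the two form degrees. We write $[\,\cdot\,]^k$ for the component of horizontal degree $k$. The \emph{total degree} of such a component is $\gh-(\dim M-k)$.

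\begin{definition}
A \emph{lax BV-BFV theory} consists of a local functional $L^\bullet$ of total degree $0$, a local one-form $\theta^\bullet$ of total degree $-1$, and an evolutionary vector field $Q$ of ghost number $1$ with $Q^2=0$, such that
\begin{equation}\label{axioms}
\iota_Q\delta\theta^\bullet=\delta L^\bullet+d\theta^\bullet,
\qquad
\tfrac12\iota_Q\iota_Q\delta\theta^\bullet=dL^\bullet .
\end{equation}
Its Euler--Lagrange locus $EL$ is the zero locus of $Q$.
\end{definition}

Let $\cE$ be the Euler vector field, so that $\cE u=\gh(u)\,u$ on jet coordinates. We have $\LQ=\iota_Q\delta-\delta\iota_Q$ and $\LE=\iota_\cE\delta+\delta\iota_\cE$. Contractions with evolutionary vector fields graded-commute with $d$, and $(\LQ-d)^2=0$. Moreover,
\begin{equation}\label{cartan}
\LQ\iota_Q-\iota_Q\LQ=0,\qquad \LQ\iota_\cE+\iota_\cE\LQ=-\iota_Q .
\end{equation}
Indeed, the left-hand sides are derivations that kill horizontal forms. On $\delta u$ they give $2Q^2u=0$ and $\gh(u)\,Qu-\gh(Qu)\,Qu=-Qu$, respectively.

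\subsection{Descent equations and $f$-transformations}

\begin{definition}
The \emph{BV-BFV difference} and the \emph{total Lagrangian} are
\[
\Delta^\bullet\coloneqq L^\bullet-\iota_Q\theta^\bullet,
\qquad
\bL^\bullet\coloneqq L^\bullet+\LE\Delta^\bullet .
\]
\end{definition}

\begin{theorem}\label{thm:descent}
In a lax BV-BFV theory,
\begin{subequations}\begin{align}
(\LQ-d)\theta^\bullet&=\delta\Delta^\bullet,\label{d1}\\
(\LQ-d)\Delta^\bullet&=0,\label{d2}\\
\bL^\bullet&=\Delta^\bullet-(\LQ-d)\iota_\cE\theta^\bullet.\label{d3}
\end{align}\end{subequations}
In particular $\Delta^\bullet$ and $\bL^\bullet$ are $(\LQ-d)$-cocycles, and $\theta^\bullet$ is one exactly when $\delta\Delta^\bullet=0$. Furthermore, $L^\bullet$ and $\Delta^\bullet$ agree on $EL$.
\end{theorem}

\begin{proof}
Subtracting $\delta\iota_Q\theta^\bullet+d\theta^\bullet$ from both sides of the first axiom gives \eqref{d1}. By \eqref{cartan},
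$\iota_Q\iota_Q\delta\theta^\bullet=\iota_Q(\LQ+\delta\iota_Q)\theta^\bullet=2\LQ\iota_Q\theta^\bullet$,
so the second axiom reads $\LQ\iota_Q\theta^\bullet=dL^\bullet$. Now contract \eqref{d1} with $Q$ and with $\cE$:
\begin{align*}
\LQ\Delta^\bullet&=(\LQ-d)\iota_Q\theta^\bullet=dL^\bullet-d\iota_Q\theta^\bullet=d\Delta^\bullet,\\
\LE\Delta^\bullet&=-\iota_Q\theta^\bullet-(\LQ-d)\iota_\cE\theta^\bullet .
\end{align*}
The first line is \eqref{d2}, and adding $L^\bullet$ to the second gives \eqref{d3}. Finally, $\iota_Q\theta^\bullet$ vanishes wherever $Q$ does.
\end{proof}

A \emph{polarising functional} is a local functional $f$ of total degree $-1$. The associated \emph{$f$-transformation} sends $(L^\bullet,\theta^\bullet)$ to $(L^\bullet+df,\theta^\bullet+\delta f)$, and hence $\Delta^\bullet$ to $\Delta^\bullet-(\LQ-d)f$.

From now on $M$ is a compact oriented $3$-manifold with boundary $\Sigma$. We denote by $\D^{(1)}_f$ the integral over $\Sigma$ of the $f$-transformed difference. Since $\Sigma$ is closed,
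\begin{equation}\label{Df}
\D^{(1)}_f=\int_\Sigma\big([\Delta]^2-\LQ[f]^2\big).
\end{equation}
Thus $f$ enters only through $\int_\Sigma[f]^2$, and needs to be defined only on $\Sigma$.

\subsection{AKSZ Formalism}
Let $\cF^{(1)}$ be the space of boundary fields and $I=[0,1]$. The AKSZ construction \cite{AKSZ} gives a theory with space of fields $\mathrm{Map}(T[1]I,\cF^{(1)})$. In this space each boundary field $u$ is replaced by $u(t)+u'(t)\,dt$, where $u'$ is an independent field of ghost number $\gh(u)-1$. A map has \emph{degree zero} if all its components of nonzero ghost number vanish.

\begin{definition}
The \emph{transgression} $\T F$ of a functional $F$ on $\cF^{(1)}$ is obtained by making this substitution and integrating the coefficient of $dt$ over $I$. The \emph{transversal Euler--Lagrange locus} is cut out by varying the AKSZ action with respect to the components $u(t)$ only. Its degree-zero part is denoted by $\dgM$.
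\end{definition}

We orient $I\times\Sigma$ by $dt\wedge\mathrm{vol}_\Sigma$. On the cylinder, $d$ denotes the differential along $\Sigma$, a dot denotes $\partial_t$, and a subscript denotes the value of $t$.

\section{Chern--Simons Theory}

\subsection{Generalities}
Let $G$ be a connected, simply connected Lie group whose Lie algebra $\g$ has an invariant nondegenerate symmetric pairing $\langle\cdot,\cdot\rangle$. We write $g^{-1}dg$ for the pullback of the left Maurer--Cartan form, and set $dg\,g^{-1}=\Ad_g(g^{-1}dg)$ and $A^g=\Ad_{g^{-1}}A+g^{-1}dg$.

Lax Chern--Simons theory has the field $\cA=c+A+A^\dag+c^\dag\in\Omega^\bullet(M,\g)[1]$, whose $k$-form component has ghost number $1-k$. Its data are
\[
L^\bullet=\tfrac12\langle\cA,d\cA\rangle+\tfrac16\langle\cA,[\cA,\cA]\rangle,\quad
\theta^\bullet=\tfrac12\langle\cA,\delta\cA\rangle,\quad
Q\cA=F_\cA\coloneqq d\cA+\tfrac12[\cA,\cA].
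\]
In particular $QA=d_Ac=dc+[A,c]$ and $QA^\dag=F_A+[c,A^\dag]$, and
\begin{equation}\label{DeltaCS}
\Delta^\bullet=L^\bullet-\tfrac12\langle\cA,F_\cA\rangle=-\tfrac1{12}\langle\cA,[\cA,\cA]\rangle .
\end{equation}

The boundary fields are $\cF^{(1)}=\Omega^\bullet(\Sigma,\g)[1]$. A degree-zero map is a pair of paths $A_t\in\Omega^1(\Sigma,\g)$ and $\gamma_t\in\Omega^0(\Sigma,\g)$, and it corresponds to the substitution
\begin{equation}\label{subst}
(c,A,A^\dag)\longmapsto(\gamma\,dt,\,A,\,0).
\end{equation}
The AKSZ action is then the Chern--Simons action of the connection $\bA=A+\gamma\,dt$ on $I\times\Sigma$, whose curvature is
\begin{equation}\label{curv}
F_A+dt\wedge(\dot A-d_A\gamma).
\end{equation}
Variations of $A$ pair with the second summand. So $\dgM$ is the set of solutions of the evolution equation
\begin{equation}\label{evol}
\dot A=d_A\gamma .
\end{equation}

\begin{definition}\label{def:WZ}
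Let $\eta=\frac1{12}\langle g^{-1}dg,[g^{-1}dg,g^{-1}dg]\rangle$ be the Cartan $3$-form of $G$, and let $\cF_{WZ}(\Sigma)=\Omega^1(\Sigma,\g)\times C^\infty(\Sigma,G)$. Given an extension $\tilde g\colon M\to G$ of $g\in C^\infty(\Sigma,G)$, set $S_{WZ}[g]=\int_M\tilde g^*\eta$ and
\begin{align*}
S_{gWZ}[A,g]&=\tfrac12\int_\Sigma\langle A,dg\,g^{-1}\rangle-S_{WZ}[g],\\
S^{1,0}_{gWZW}[A,g]&=\int_\Sigma\Big(\langle A^{1,0},\delbar g\,g^{-1}\rangle+\tfrac12\langle g^{-1}\partial g,g^{-1}\delbar g\rangle\Big)-S_{WZ}[g].
\end{align*}
The second functional uses a complex structure on $\Sigma$.
\end{definition}

\begin{remark}\label{rem:collar}
Two extensions of $g$ differ by a $3$-cycle in $G$. Hence these functionals are well defined modulo the group $\Lambda$ of periods of the closed form $\eta$.

A smooth path $g\colon I\times\Sigma\to G$ with $g_0=e$ provides a \emph{collar extension} of $g_1$. To construct it, reparametrise the path to be constant near $t=0$, place it on a collar of $\Sigma=\{t=1\}$, and extend it by $e$ to the rest of $M$. For this extension $S_{WZ}[g_1]=\int_{I\times\Sigma}g^*\eta$.
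\end{remark}

\subsection{Polarising functionals for CS theory}
The four polarising functionals of \cite{MSW} are
\begin{align*}
f_{min}&=\tfrac12\langle c,A^\dag\rangle,&
f_{tot}&=f_{min}+\tfrac12\big(\langle A,A^\dag\rangle+\langle c,c^\dag\rangle+\langle c,A\rangle\big),\\
f^{1,0}_{min}&=f_{min}+\tfrac12\langle A^{1,0},A^{0,1}\rangle,&
f^{1,0}_{tot}&=f_{tot}+\tfrac12\langle A^{1,0},A^{0,1}\rangle .
\end{align*}
Since $f_{tot}-f_{min}$ has no $2$-form component, each of them satisfies
\begin{equation}\label{fh}
\int_\Sigma[f]^2=\int_\Sigma f_{min}+h(A)
\end{equation}
for an integrated local functional $h$ of $A$ alone. For the first two $h=0$. For the last two $h$ is $h^{1,0}(A)\coloneqq\frac12\int_\Sigma\langle A^{1,0},A^{0,1}\rangle$. The next two lemmas deal with the two terms of \eqref{fh}.

\begin{lemma}\label{lem:density}
On every degree-zero map, $\T\D^{(1)}_{f_{min}}=\int_{I\times\Sigma}\lambda_\gamma(A)$, where
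\begin{equation}\label{lambda}
\lambda_\gamma(A)\coloneqq-\tfrac1{12}\langle\bA,[\bA,\bA]\rangle+\tfrac12\,dt\,\langle\gamma,F_A\rangle
=\tfrac12\,dt\,\langle\gamma,dA\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Substitute \eqref{subst} into \eqref{Df}. By \eqref{DeltaCS}, the difference gives the cubic term. The term $-\LQ f_{min}=\frac12\langle c,QA^\dag\rangle-\frac12\langle Qc,A^\dag\rangle$ gives $\frac12dt\,\langle\gamma,F_A\rangle$. The last equality in \eqref{lambda} holds because $\langle\bA,[\bA,\bA]\rangle=3\,dt\,\langle\gamma,[A,A]\rangle$.
\end{proof}

\begin{lemma}\label{lem:endpoint}
Let $h$ be an integrated local functional of $A$ alone. On $\dgM$ we have $\T(-\LQ h)=h(A_1)-h(A_0)$.
\end{lemma}

\begin{proof}
By \eqref{subst} and \eqref{evol}, $QA$ becomes $d_A\gamma\wedge dt=-dt\wedge\dot A$. By the chain rule, $-\LQ h$ becomes $dt\,\partial_th(A_t)$.
\end{proof}

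\subsection{Wess--Zumino--Witten theory from Chern--Simons theory}
The equation $g^{-1}\dot g=\gamma$ puts paths $\gamma$ in bijection with smooth maps $g\colon I\times\Sigma\to G$ such that $g_0=e$. In other words, $g$ is the path-ordered exponential of $\gamma$. Set $\phi=g^{-1}dg$. Then $\phi+\gamma\,dt$ is the pullback of the Maurer--Cartan form to the cylinder, so it is flat. By \eqref{curv}, this means that \emph{$F_\phi=0$ and $\phi$ solves \eqref{evol}}.

\begin{lemma}\label{lem:locus}
We have $\Ad_g\,d\gamma=\partial_t(dg\,g^{-1})$, and the solutions of \eqref{evol} are exactly the paths $A_t=\phi_t+\Ad_{g_t^{-1}}A_0$. The map
\[
\cI\colon\dgM\longrightarrow\cF_{WZ}(\Sigma),\qquad (A,\gamma)\longmapsto(A_0,g_1),
\]
is surjective.
\end{lemma}

\begin{proof}
Since $\partial_t(\Ad_gA)=\Ad_g(\dot A-[A,\gamma])$, Equation \eqref{evol} is equivalent to
\[
\partial_t(\Ad_gA)=\Ad_g\,d\gamma .
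\]
For the solution $A=\phi$, this is the first claim. Subtracting, we see that $A$ is a solution if and only if $\Ad_g(A-\phi)$ is constant in $t$. As $\phi_0=0$, the constant is $A_0$.

Thus $A_0$ and the path $g$ can be chosen freely, and surjectivity means that every smooth map $\Sigma\to G$ is smoothly homotopic to the constant map $e$. Now $\pi_2$ vanishes for every compact connected Lie group \cite[Chapter V]{BtD}, and every connected Lie group is homotopy equivalent to a compact one \cite{Iwa}. So $G$ is $2$-connected. Every map from a surface to $G$ is therefore homotopic to $e$, and the homotopy can be smoothed.
\end{proof}

We can now prove the main theorem of \cite{MSW}, for all polarising functionals of the form \eqref{fh} at once.

\begin{theorem}\label{thm:main}
The map $\cI$ is surjective, and
\begin{align}
\big[\T\D^{(1)}_{f_{tot}}\big]_{\dgM}=\big[\T\D^{(1)}_{f_{min}}\big]_{\dgM}&=\cI^*S_{gWZ},\label{m1}\\
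\big[\T\D^{(1)}_{f^{1,0}_{tot}}\big]_{\dgM}=\big[\T\D^{(1)}_{f^{1,0}_{min}}\big]_{\dgM}&=\cI^*S^{1,0}_{gWZW}.\label{m2}
\end{align}
More generally, if $f$ satisfies \eqref{fh}, then
\begin{equation}\label{m3}
\big[\T\D^{(1)}_{f}\big]_{\dgM}=S_{gWZ}[A_0,g_1]+h(A_0^{g_1})-h(A_0).
\end{equation}
These equalities are exact when $S_{WZ}$ is computed with the collar extension, and they hold modulo $\Lambda$ for every other extension.
\end{theorem}

\begin{proof}
Surjectivity is part of Lemma \ref{lem:locus}. By that lemma, and because $\lambda_\gamma$ is linear,
\[
\lambda_\gamma(A)=\lambda_\gamma(\phi)+\lambda_\gamma(\Ad_{g^{-1}}A_0).
\]
Since $F_\phi=0$, the first expression in \eqref{lambda} shows that $\lambda_\gamma(\phi)=-g^*\eta$. By Remark \ref{rem:collar}, this integrates to $-S_{WZ}[g_1]$.

For the other summand, take the second expression in \eqref{lambda}, integrate by parts on $\Sigma$, and use $\Ad_g\,d\gamma=\partial_t(dg\,g^{-1})$:
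\[
\int_{I\times\Sigma}\lambda_\gamma(\Ad_{g^{-1}}A_0)
=\tfrac12\int_0^1dt\int_\Sigma\langle A_0,\Ad_g\,d\gamma\rangle
=\tfrac12\int_\Sigma\langle A_0,dg_1\,g_1^{-1}\rangle .
\]
The two contributions add up to $S_{gWZ}[A_0,g_1]$. Together with Lemmas \ref{lem:density} and \ref{lem:endpoint}, this proves \eqref{m3}. The case $h=0$ is \eqref{m1}.

For \eqref{m2}, take $h=h^{1,0}$ and put $R=dg_1\,g_1^{-1}$, so that $A_0^{g_1}=\Ad_{g_1^{-1}}(A_0+R)$. The quadratic form $h^{1,0}$ is $\Ad$-invariant, whence
\[
h^{1,0}(A_0^{g_1})-h^{1,0}(A_0)
=\tfrac12\int_\Sigma\Big(\langle A_0^{1,0},R^{0,1}\rangle-\langle A_0^{0,1},R^{1,0}\rangle+\langle g_1^{-1}\partial g_1,g_1^{-1}\delbar g_1\rangle\Big).
\]
Adding this to $S_{gWZ}[A_0,g_1]$ cancels the $A_0^{0,1}$ term and doubles the $A_0^{1,0}$ term. The result is $S^{1,0}_{gWZW}[A_0,g_1]$.
\end{proof}

\section{BF Theory}

The analogous results for three-dimensional BF theory \cite[Sections 3.1 and 3.2]{MSW} follow from the same lemmas. The fields are $\cA=c+A+B^\dag+\tau^\dag$, with values in $\g$, and $\cB=\tau+B+A^\dag+c^\dag$, with values in $\g^*$. Here $\g$ need not have an invariant pairing, and $\langle\cdot,\cdot\rangle$ is the duality pairing. We have $L^\bullet=\langle\cB,F_\cA\rangle$ and $\theta^\bullet=\langle\cB,\delta\cA\rangle$, and $Q$ is the Chern--Simons vector field for $\cA+\cB$ and the Lie algebra $\tilde\g=\g\ltimes\g^*$. Hence $\Delta^\bullet=0$.

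Degree-zero maps are connections $(A+B)+(\gamma+j)\,dt$ with values in $\tilde\g$, and the BF equations of motion say that they are flat. So Lemmas \ref{lem:endpoint} and \ref{lem:locus} apply to the connected, simply connected group $\tilde G=G\ltimes\g^*$.

Write the path-ordered exponential of $\gamma+j$ as $g\,e^{\sigma}$, with $\sigma$ valued in $\g^*$. Then $g^{-1}\dot g=\gamma$ and $\dot\sigma+[\gamma,\sigma]=j$. The solutions of the evolution equation are
\[
A_t=A_0^{g_t},\qquad B_t=\Ad_{g_t^{-1}}B_0+d_{A_t}\sigma_t ,
\]
and the map $\cI$ with values $(A_0,B_0,g_1,\sigma_1)$ is onto $\Omega^1(\Sigma,\tilde\g)\times C^\infty(\Sigma,\tilde G)$.

\begin{theorem}\label{thm:BF}
For $f_{min}=\langle\tau,B^\dag\rangle$ and $f^{1,0}_{BF}=f_{min}+\langle B^{1,0},A^{0,1}\rangle$,
\begin{align}
\big[\T\D^{(1)}_{f_{min}}\big]_{\dgM}&=\int_\Sigma\langle\Ad_{g_1}\sigma_1,F_{A_0}\rangle,\label{bf1}\\
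\big[\T\D^{(1)}_{f^{1,0}_{BF}}\big]_{\dgM}&=\int_\Sigma\Big(\langle(A_0^{g_1})^{1,0},\delbar\sigma_1\rangle+\langle B_0^{1,0},\delbar g_1\,g_1^{-1}\rangle\Big).\label{bf2}
\end{align}
\end{theorem}

\begin{proof}
As in Lemma \ref{lem:density}, $-\LQ f_{min}$ becomes $dt\,\langle j,F_A\rangle=dt\,\langle\Ad_gj,F_{A_0}\rangle$. Since $\Ad_gj=\partial_t(\Ad_g\sigma)$ and $\sigma_0=0$, this gives \eqref{bf1}.

By Lemma \ref{lem:endpoint}, passing to $f^{1,0}_{BF}$ adds
\[
\int_\Sigma\Big(\langle B_1^{1,0},A_1^{0,1}\rangle-\langle B_0^{1,0},A_0^{0,1}\rangle\Big)
=\int_\Sigma\Big(\langle B_0^{1,0},\delbar g_1\,g_1^{-1}\rangle+\langle(d_{A_1}\sigma_1)^{1,0},A_1^{0,1}\rangle\Big).
\]
Integrating by parts, the last term equals $\int_\Sigma\langle\sigma_1,\delbar A_1^{1,0}-F_{A_1}\rangle$. Its curvature part cancels \eqref{bf1}, and one more integration by parts gives \eqref{bf2}.
\end{proof}

\begin{remark}
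The right-hand side of \eqref{bf1} is the functional $S_{\tau F}$ of \cite{MSW}. That of \eqref{bf2} is their $S^{1,0}_{\tau F}$ minus $\int_\Sigma\langle B_0^{1,0},A_0^{0,1}\rangle$. This correction is necessary, because the transgression vanishes when $\gamma=j=0$.
\end{remark}

\begin{thebibliography}{CMWb}

\bibitem[AKSZ]{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A {\bf 12} (1997), 1405--1430.

\bibitem[ANXZ]{ANXZ} A. Alekseev, F. Naef, X. Xu and C. Zhu, \emph{Chern--Simons, Wess--Zumino and other cocycles from Kashiwara--Vergne and associators}, Lett. Math. Phys. {\bf 108} (2018), 757--778.

\bibitem[BtD]{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups}, Graduate Texts in Mathematics 98, Springer (1985).

\bibitem[CMR]{CMR} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Comm. Math. Phys. {\bf 332} (2014), 535--603.

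\bibitem[CMWa]{CMWa} A. S. Cattaneo, P. Mnev and K. Wernli, \emph{Constrained systems, generalized Hamilton--Jacobi actions, and quantization}, arXiv:2012.13270.

\bibitem[CMWb]{CMWb} A. S. Cattaneo, P. Mnev and K. Wernli, \emph{Quantum Chern--Simons theories on cylinders: BV-BFV partition functions}, arXiv:2012.13983.

\bibitem[EMSS]{EMSS} S. Elitzur, G. Moore, A. Schwimmer and N. Seiberg, \emph{Remarks on the canonical quantization of the Chern--Simons--Witten theory}, Nucl. Phys. B {\bf 326} (1989), 108--134.

\bibitem[Iwa]{Iwa} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. {\bf 50} (1949), 507--558.

\bibitem[MSW]{MSW} P. Mnev, M. Schiavina and K. Wernli, \emph{Towards holography in the BV-BFV setting}, arXiv:1905.00952.

\bibitem[Roy]{Roy} D. Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. {\bf 315} (2002), 169--185.

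\bibitem[SS]{SS} M. Schiavina and J. Schnitzer, \emph{Homotopies for Lagrangian field theory}, arXiv:2508.00133.

\bibitem[WZ]{WZ} J. Wess and B. Zumino, \emph{Consequences of anomalous Ward identities}, Phys. Lett. B {\bf 37} (1971), 95--97.

\bibitem[W89]{W89} E. Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. {\bf 121} (1989), 351--399.

\end{thebibliography}

\end{document}
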